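\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\z{\zeta}
\def\n{\eta}
\def\o{\omega}
\def\O{\Omega}
\def\L{\Lambda}
\def\D{\Delta}
\def\G{\Gamma}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\HE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\sP{\mathscr{P}_\Theta}
\def\sPo{\mathscr{P}^\circ_\Theta}
\def\sG{\mathscr{G}_\Theta}

\begin{document}

\title{\bfseries The critical activity for the existence of Gibbsian\\ point processes with geometry-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
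\maketitle

\begin{abstract}\noindent
Dereudre, Drouilhet and Georgii constructed stationary Gibbs measures for hyperedge potentials under a range condition, stability, and an upper regularity condition which in general requires a large activity. Assuming only the range condition, we show that tempered stationary Gibbs measures exist above a critical activity $z_c$ and not below it, and we identify $\ln z_c$ as a minimal free energy per particle. For the planar Delaunay edge potential $\ell^\alpha$ we find that $z_c=0$ if $\alpha>2$, whereas for $0<\alpha\le2$ and small activity there is no stationary Gibbs measure of finite intensity, tempered or not.
\end{abstract}

\section{Introduction}

The existence of Gibbs point processes whose energy is carried by Delaunay edges, Voronoi cells or similar objects was first proved under geometric constraints \cite{BBD,D08}. The entropy method of \cite{GZ,GH} then led to a variational principle for bounded triangle potentials \cite{DG}, and to the general existence theorem of Dereudre, Drouilhet and Georgii \cite{DDG}. That theorem has three hypotheses: a range condition \textbf{(R)}, stability \textbf{(S)}, and upper regularity \textbf{(U)}. The last one asks for uniform bounds on a set of nearly periodic configurations, and it contains a lower bound on the activity $z$. For the harmonic interaction along Delaunay edges, for instance, it gives a Gibbs measure only when $z$ is large. Later work on Gibbsian tessellations mostly proceeds by checking these hypotheses \cite{AE,AH,JS}, while \cite{DV,RZ,Pet} extend the entropy method to interactions of infinite range and to unbounded marks. To our knowledge, it has not been decided for such tessellation models whether the restriction on $z$ is necessary, and what the correct range of activities is.

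In this paper we determine this range, up to its endpoint, under \textbf{(R)} alone. We define $z_c\in[0,\infty]$ by
\[
\ln z_c=\inf_Q\frac{\Psi(Q)-S(Q)}{i(Q)},
\]
where $Q$ runs through the tempered stationary point processes, $i(Q)$ is the intensity, $S(Q)$ the entropy density, and $\Psi(Q)$ the energy density of $Q$ \emph{relative to that of a very dilute system with the same boundary condition}. Tempered stationary Gibbs measures exist for all $z>z_c$ and for no $z<z_c$. Moreover, $z_c$ is finite as soon as there is any tempered process. Both existence theorems of \cite{DDG} follow by inserting one particular $Q$.

The reason for measuring the energy in this way is that empty space is not free in a tessellation: it has to be covered by large tiles. We work this out for an increasing potential $\phi(\ell)$ of the lengths of the planar Delaunay edges. If $\phi$ grows faster than $\ell^2$, then $z_c=0$, so the restriction in \cite{DDG} can be dropped. For subquadratic $\phi$ with a doubling property, and for the harmonic potential, we compute $z_c$ up to a universal factor. In these cases we also exclude untempered Gibbs measures below $z_c$. In particular, stationary Gibbs measures exist at all activities for $\phi(\ell)=\ell^\alpha$, $\alpha>0$, if and only if $\alpha>2$, and for $\phi(\ell)=\beta\ln(1+\ell)$, $\beta\ge0$, if and only if $\beta<2/3$.

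The compactness argument and the passage to the limit in the DLR equations are those of \cite{DDG}, and boundary conditions drawn from a stationary process appear already in \cite{DG}. What we add for the general theorem is a comparison of two activities, which keeps the limit away from the empty configuration, and a notion of temperedness which is inherited by the limit. The non-existence result for Delaunay edges rests on a way of thinning out a configuration at a controlled cost in energy.

Section~2 recalls the setting and Section~3 states the general theorem. The examples are in Section~4 and the main proofs in Section~5. An appendix contains two entropy inequalities for planar point processes.

\section{Preliminaries}

\subsection{Configurations and hyperedge potentials}

We use the framework of \cite{DDG}; numbered references to that paper are to its arXiv version. Let $\O$ be the space of locally finite sets $\o\subset\RR^d$. We write $\o_\L=\o\cap\L$ and $N_\L(\o)=\#\o_\L$. Further, $\O_\L$ is the set of configurations in $\L$, $\cF_\L$ the $\sigma$-algebra of events in $\L$, and $\vartheta_x$ the shift by $-x$. The Poisson process of intensity $z$ is $\Pi^z$, and $\Pi^z_\L$ is its restriction to $\L$. For bounded Borel $\L$ we set $\lambda_\L=e^{|\L|}\Pi^1_\L$, so that $\Pi^z_\L(d\z)=e^{-z|\L|}z^{\#\z}\lambda_\L(d\z)$. Finally $\L_s=[-s,s]^d$ and $v_s=|\L_s|$. The letters $m,n$ denote positive integers.

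A \emph{hypergraph structure} assigns to each $\o$, in a measurable way, a set $\HE(\o)$ of non-empty finite subsets of $\o$, the hyperedges. A \emph{hyperedge potential} is a measurable function $\ph(\n,\o)\in\RR\cup\{\infty\}$ of $\o$ and $\n\in\HE(\o)$. It is extended by $0$ to $\n\notin\HE(\o)$. Both $\HE$ and $\ph$ are assumed to be shift-invariant. We also assume that each $\n\in\HE(\o)$ has a \emph{horizon}, that is, a bounded set $\D$ such that $\n\in\HE(\tilde\o)$ and $\ph(\n,\tilde\o)=\ph(\n,\o)$ whenever $\tilde\o_\D=\o_\D$. A horizon necessarily contains $\n$.

For bounded Borel $\L$, let $\HE_\L(\o)$ consist of those $\n\in\HE(\o)$ for which $\ph(\n,\o)$ can be changed by modifying $\o$ in $\L$. Note that
\begin{equation}\label{outside}
\n\notin\HE_\L(\o),\ \ph(\n,\o)\ne0\quad\Longrightarrow\quad\n\cap\L=\emptyset .
\end{equation}
The Hamiltonian and the partition function are
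\[
H_{\L,\o}(\z)=\sum_{\n\in\HE_\L(\z\cup\o_{\L^c})}\ph(\n,\z\cup\o_{\L^c}),\qquad
Z^z_{\L,\o}=\int e^{-H_{\L,\o}}\,d\Pi^z_\L ,
\]
and we abbreviate $H_\L(\o)=H_{\L,\o}(\o_\L)$. If $\L\subset\D$ and the sums are finite, then
\begin{equation}\label{additive}
H_\D(\o)=H_\L(\o)+\text{a term in $\RR\cup\{\infty\}$ that does not depend on $\o_\L$.}
\end{equation}

\subsection{Gibbs measures and entropy}

A configuration $\o$ is \emph{admissible} for $\L$ and $z$ if the negative terms of $H_{\L,\o}$ are $\Pi^z_\L$-almost surely summable and $0<Z^z_{\L,\o}<\infty$. The Gibbs distribution $G^z_{\L,\o}$ is then the law of $\z\cup\o_{\L^c}$ when $\z$ has density $e^{-H_{\L,\o}}/Z^z_{\L,\o}$ relative to $\Pi^z_\L$. A probability measure $P$ satisfies the \emph{DLR equation in $\L$} if almost every $\o$ is admissible and $P=\int G^z_{\L,\o}\,P(d\o)$. It is a \emph{Gibbs measure} if this holds for all bounded Borel $\L$ of positive volume. By \cite[Lemma~5.1]{DDG}, the Gibbs distributions are \emph{consistent}: $G^z_{\D,\o}$ satisfies the DLR equation in every $\L\subset\D$.

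Let $\sP$ be the set of stationary probability measures $P$ with finite intensity $i(P)$, let $\sPo$ be the subset on which $P(\{\emptyset\})=0$, and let $\sG(\ph,z)$ be the set of Gibbs measures in $\sP$. By the ergodic theorem \cite{NZ} and inclusion--exclusion, for $P\in\sPo$ and every axis-parallel cube $C$,
\begin{equation}\label{ergodic}
N_{nC}/|nC|\to\varrho\quad\text{$P$-almost surely, where $\varrho>0$ and $\textstyle\int\varrho\,dP=i(P)$.}
\end{equation}
Here $\varrho$ is the conditional intensity given the invariant events. It is positive because the invariant event $\{\varrho=0\}$ almost surely carries no points.

With $I(\cdot|\cdot)$ the relative entropy, the limit
\[
I^z(P)=\lim_{s\to\infty}v_s^{-1}I(P_{\L_s}|\Pi^z_{\L_s})=z-i(P)\ln z-S(P)
\]
exists for $P\in\sP$. The second equality defines the entropy density $S(P)\in[-\infty,1]$, which does not depend on $z$. We use the following facts from \cite{GZ}, see also \cite[Section~5]{DDG}. The function $I^z$ is affine. Its level sets are sequentially compact for the convergence of the integrals of all local functions $f$ with $|f|\le b(1+N_\L)$ for some $b$ and some bounded $\L$. In particular, $i$ is continuous in this topology.

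\begin{remark}\emph{Measurability.}
As in \cite{DDG}, ``measurable'' means universally measurable, and all measures are completed. The measurability of Hamiltonians and Gibbs distributions is shown in the appendix of \cite{DDG}. We will also take a supremum over $\z$ of energy differences $H_\L(\o)-H_{\L,\o}(\z)$, where $H_\L(\o)<\infty$. Such a difference is the sum of the changes of $\ph(\n,\cdot)$ over all $\n$, and hence given by a Borel function of $(\o,\z)$. So the supremum is measurable by the projection theorem \cite[Proposition~8.4.4]{Cohn}. Local convergence of a sequence of measures extends to bounded universally measurable local functions, because countably many measures have a common dominating measure.
\end{remark}

\section{Hypotheses and results}

Our standing hypothesis is the range condition of \cite{DDG}.
\begin{itemize}
\item[\textbf{(R)}] There are constants $\ell_R,n_R,\delta_R$ such that every $\n\in\HE(\o)$ has a horizon $\D$ with the following property. Any two points of $\D$ lie in a connected union of the closures of at most $\ell_R$ open balls, each of which has diameter at most $\delta_R$ or contains at most $n_R$ points of $\o$.
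\end{itemize}
It is used only through the next proposition, a quantitative form of \cite[Proposition~3.1]{DDG} which is proved in Section~5.

\begin{prop}\label{confine}
Under \textbf{\upshape(R)}, for $n\ge1$ and $0<\eps\le1$ there are events $A_n^\eps\in\cF_{\L_{(1+\eps)n}\setminus\L_n}$, not containing $\emptyset$, with the following properties.
\begin{itemize}
\item[\upshape(a)] If $\o\in A_n^\eps$ and $\L\subset\L_n$, then all $\n\in\HE_\L(\o)$ lie in $\L_{(1+\eps)n}$. Neither the set $\HE_\L(\o)$ nor the potentials of its elements depend on the points of $\o$ outside $\L_{(1+\eps)n}$.
\item[\upshape(b)] If $P\in\sPo$, then $P$-almost every $\o$ belongs to $A_n^\eps$ for all large $n$.
\end{itemize}
\end{prop}

We write $A_n=A_n^1$. On this event, $H_{\L_n,\o}(\z)$ is a finite sum for all $\z$. The following notion takes over the roles of both stability and upper regularity. It says that the energy which can be gained by rearranging a box is at most extensive. (The word ``tempered'' has a different meaning in \cite{DG}.)

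\begin{defi}
A configuration $\o$ is \emph{tempered} if there is a constant $c=c(\o)\ge0$ such that, for all large $n$, we have $\o\in A_n$, $H_{\L_n}(\o)<\infty$ and
\begin{equation}\label{tempered}
H_{\L_n,\o}(\z)\ge H_{\L_n}(\o)-c\,(v_n+\#\z)\qquad\text{for all }\z\in\O_{\L_n}.
\end{equation}
A \emph{tempered process} is a measure $Q\in\sPo$ with $S(Q)>-\infty$ which is concentrated on tempered configurations.
\end{defi}

For tempered $\o$ and $t>0$ let
\begin{equation}\label{W}
W_n^t(\o)=\int t^{\#\z}\,e^{H_{\L_n}(\o)-H_{\L_n,\o}(\z)}\,\lambda_{\L_n}(d\z),\qquad
p_t(\o)=\limsup_{n\to\infty}\frac{\ln W_n^t(\o)}{v_n}.
\end{equation}
Then $p_t(\o)$ is nondecreasing in $t$ and at most $c+te^c$. The limit $\psi(\o)=\lim_{t\downarrow0}p_t(\o)\in[-\infty,\infty)$ is the energy per volume that is released when $\o$ is replaced by a system of vanishing activity. We set $\Psi(Q)=\int\psi\,dQ$, read as $+\infty$ if $\psi^+$ is not integrable. The \emph{critical activity} is defined by
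\begin{equation}\label{zc}
\ln z_c=\inf\Big\{\frac{\Psi(Q)-S(Q)}{i(Q)}:\ Q\text{ a tempered process}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that \textbf{\upshape(R)} holds.
\begin{itemize}
\item[\upshape(a)] For every $z>z_c$ there is a tempered Gibbs measure in $\sG(\ph,z)$.
\item[\upshape(b)] For $z<z_c$ there is no tempered Gibbs measure in $\sG(\ph,z)$.
\item[\upshape(c)] $z_c<\infty$ if and only if there is a tempered process.
\end{itemize}
\end{theorem}

In particular, the existence of a tempered Gibbs measure at one activity implies its existence at all larger activities.

For stable potentials, \eqref{zc} gives criteria that are easy to check. The stability condition of \cite{DDG} is the following.
\begin{itemize}
\item[\textbf{(S)}] There is a constant $c_S\ge0$ such that $H_{\L,\o}(\z)\ge-c_S\,\#(\z\cup\partial_\L\o)$ for all $\z\in\O_\L$, whenever $\partial_\L\o$ is defined.
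\end{itemize}
Here $\partial_\L\o$ consists of the points of $\o_{\L^c}$ within distance $r$ of $\L$, where $r<\infty$ is minimal such that, for all $\z$, more distant points do not affect the potentials occurring in $H_{\L,\o}(\z)$. Let $Q\in\sPo$. By Proposition~\ref{confine} and \eqref{ergodic}, $\#\partial_{\L_n}\o=o(v_n)$ almost surely. Hence, uniformly in $\z$,
\begin{equation}\label{stable}
H_{\L_n,\o}(\z)\ge-c_S\#\z-o(v_n).
\end{equation}
Define the energy density of $Q$ by $E(Q)=\int\limsup_n v_n^{-1}H_{\L_n}\,dQ$. Let the \emph{vacuum energy} $V(Q)$ be the supremum of all $M\in\RR$ such that for $Q$-almost every $\o$ there is a $c$ with
\begin{equation}\label{vacuum}
H_{\L_n,\o}(\z)\ge Mv_n-c\,\#\z\qquad\text{for all large $n$ and $\lambda_{\L_n}$-almost all $\z$.}
\end{equation}
By \eqref{stable}, $V(Q)\in[0,\infty]$.

\begin{cor}\label{criterion}
Assume \textbf{\upshape(R)} and \textbf{\upshape(S)}. Every $Q\in\sPo$ with $S(Q)>-\infty$ and $E(Q)<\infty$ is tempered, and
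\[
\ln z_c\le\frac{E(Q)-V(Q)-S(Q)}{i(Q)} .
\]
In particular, Gibbs measures exist for all large $z$, and for all $z>0$ if $V(Q)=\infty$.
\end{cor}

\begin{proof}
Temperedness follows from \eqref{stable} and $E(Q)<\infty$. If \eqref{vacuum} holds, then $\ln W_n^t(\o)\le H_{\L_n}(\o)-Mv_n+te^cv_n$. Thus $\Psi(Q)\le E(Q)-M$.
\end{proof}

\begin{remark}\label{recover}\emph{The theorems of \cite{DDG}.}
There, $\RR^d$ is tiled by lattice translates of a parallelotope $C$, a measurable set $\G\subset\O_C\setminus\{\emptyset\}$ with $\Pi^z_C(\G)>0$ is chosen, and $\overline\G$ denotes the set of configurations whose restriction to each cell, shifted back to $C$, lies in $\G$. Let
\[
c_\G=\sup_{\o\in\overline\G}\ \sum_{\n\in\HE(\o):\,\n\cap C\ne\emptyset}\frac{\ph(\n,\o)}{\#\{\text{cells met by }\n\}},
\]
and define $c^+_\G$ in the same way with $\ph^+$. Theorems~3.2 and~3.3 of \cite{DDG} both assume \textbf{(R)}, \textbf{(S)} and $c_\G^+<\infty$. The first also assumes a uniform bound (U1) on the range, and (U3): $e^{z|C|}\Pi^z_C(\G)>e^{c_\G}$. The second assumes (\^U1): there are $a,b>0$ such that $\#\z\ge a|\L|-b$ whenever $\o\in\overline\G$ and $H_{\L,\o}(\z)<\infty$.

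Let $Q$ be obtained by filling the cells independently according to $\Pi^z_C(\,\cdot\,|\G)$ and applying a uniform shift. Then $I^z(Q)\le-|C|^{-1}\ln\Pi_C^z(\G)$. Share the potential of each hyperedge equally among the cells it meets. By \eqref{outside}, a cell inside $\L_n$ contributes at most $c_\G$ to $H_{\L_n}$. Any other cell contributes at most $c_\G^+$, and by Proposition~\ref{confine} only $o(v_n)$ of these contribute at all. So $E(Q)\le c_\G/|C|$. Now (U3) gives $E(Q)+I^z(Q)<z$, and hence $z>z_c$. Condition (\^U1) together with \eqref{stable} gives $V(Q)=\infty$, and hence $z_c=0$. Thus both theorems follow from Corollary~\ref{criterion}, and (U1) is not needed.
\end{remark}

\begin{remark}\emph{What the theorem does not decide.}
At $z=z_c$ a Gibbs measure may or may not exist; see Section~4.1. For a general potential we do not exclude untempered Gibbs measures below $z_c$. We do exclude them in the models of Sections~4.1 and~4.3.
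\end{remark}

\section{Examples}

All potentials in this section are nonnegative, so that \textbf{(S)} holds. Condition \textbf{(R)} holds because an empty ball, or a union of empty balls through a common point, serves as a horizon \cite[Section~4]{DDG}. We write $Q_a$ for the process with one uniformly distributed point in each cube of a uniformly shifted grid of mesh $a$, independently for different cubes. It satisfies $i(Q_a)=a^{-d}$ and $S(Q_a)\ge i(Q_a)\ln a^d$.

\subsection{Nearest-neighbor interactions on the line}

We start with an elementary case, which is the familiar transition of the homogeneous pinning model \cite{Gia}. Let $d=1$, and let a gap of length $\ell$ between consecutive points have energy $\phi(\ell)=\beta\ln(1+\ell)$, where $\beta>1$. Put $F(s)=z\int_0^\infty e^{-\phi(\ell)-s\ell}d\ell$, so that $F(0)=z/(\beta-1)$.

If $z>\beta-1$, or if $z=\beta-1$ and $\beta>2$, then for some $s\ge0$ the function $ze^{-\phi(\ell)-s\ell}$ is a probability density with finite mean. The associated stationary renewal process is a Gibbs measure with finite entropy and energy densities.

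In all other cases, $s^{-1}\ln F(s)\to-\infty$ as $s\downarrow0$. Let $L$ be the length of the gap of $\o_{\L_n^c}$ that contains $\L_n$. Comparison with $\z=\emptyset$ gives $G^z_{\L_n,\o}(N_{\L_n}=k)\le e^{\phi(L)+sL}F(s)^k$. Under a stationary measure, $L\sim2n$ almost surely on $\{\o\neq\emptyset\}$. So $N_{\L_n}/n\to0$ in probability under any $P\in\sG(\ph,z)$. This forces $P=\delta_\emptyset$, which is not a Gibbs measure.

Thus $z_c=\beta-1$, and $\sG(\ph,z_c)\ne\emptyset$ if and only if $\beta>2$.

\subsection{Voronoi cell interactions}

Let $d$ be arbitrary. The hyperedges are the singletons $\{x\}$ whose Voronoi cell $K$ is bounded, and $\ph(\{x\},\o)=\phi(K)\ge0$. For polynomially growing potentials, \cite[Section~4.2.2]{DDG} obtains existence for large $z$. The next result applies, for example, to $\phi(K)=(\operatorname{diam}K)^\alpha$ with $\alpha>d$ and to $\phi(K)=|K|^\gamma$ with $\gamma>1$.

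\begin{prop}
Suppose that $\phi$ is bounded on cells of bounded diameter, and that $\phi(K)/|K|\to\infty$ as $|K|\to\infty$. Then $z_c=0$.
\end{prop}

\begin{proof}
Clearly $E(Q_1)<\infty$. Given $M>0$, there is a $c$ with $\phi(K)\ge M|K|-c$ for all $K$. Let $\o$ be a sample of $Q_1$. The cells of $\z\cup\o_{\L_n^c}$ that meet $\L_n$ have total volume at least $v_n$, and their nuclei lie within bounded distance of $\L_n$. By \eqref{outside}, those of positive potential that are not counted in $H_{\L_n,\o}(\z)$ have their nucleus outside $\L_n$, and they have the same potential as in $\o$. Hence $H_{\L_n,\o}(\z)\ge Mv_n-c\#\z-O(n^{d-1})$. So $V(Q_1)=\infty$, and Corollary~\ref{criterion} applies.
\end{proof}

\subsection{Delaunay edge interactions}

Let $d=2$. A pair $\n=\{x,y\}\subset\o$ is a \emph{Delaunay edge} of $\o$ if there is a closed disc with $x,y$ on its boundary that contains no other point of $\o$. We call such a disc a \emph{witness}. Put $|\n|=|x-y|$ and $\ph(\n,\o)=\phi(|\n|)$. We assume that $\phi:(0,\infty)\to[0,\infty)$ is nondecreasing and that
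\[
\kappa=\lim_{\ell\to\infty}\phi(\ell)/\ell^2\in[0,\infty]
\]
exists. If $\kappa=0$, we also assume that
\begin{equation}\label{doubling}
\phi(2\ell)\le C\,(1+\phi(\ell))\qquad\text{for some $C$ and all $\ell$;}
\end{equation}
for $0<\kappa<\infty$ this is automatic. Let $\mu=\mu_\o$ be the measure that puts mass $\phi(|\n|)/2$ on each endpoint of each edge $\n$ of $\o$, and let $\Phi(Q)$ be its intensity under $Q$.

\begin{theorem}\label{edges}
Under these assumptions the following holds.
\begin{itemize}
\item[\upshape(a)] If $\kappa=\infty$, then $z_c=0$.
\item[\upshape(b)] If $\kappa<\infty$, then $\sG(\ph,z)$ is non-empty for $z>z_c$ and empty for $z<z_c$, and
\begin{equation}\label{zcedge}
\ln z_c=\inf_Q\frac{\Phi(Q)-2\sqrt3\,\kappa-S(Q)}{i(Q)},
\end{equation}
where $Q$ ranges over all elements of $\sPo$ with finite $\Phi(Q)$ and $S(Q)$.
\item[\upshape(c)] If $\kappa=0$ and $z_\phi=\inf_{\ell>0}e^{3\phi(\ell)}/\ell^2$, then $z_\phi/(121\pi e)\le z_c\le8z_\phi$.
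\item[\upshape(d)] If $\phi(\ell)=\kappa\ell^2$ with $0<\kappa<\infty$, then $\kappa/(4\pi)\le z_c\le6\kappa/\pi$.
\end{itemize}
\end{theorem}

The thresholds $\alpha=2$ and $\beta=2/3$ of the introduction can be read off from this. For $\phi(\ell)=\kappa_1\ell^\alpha$ with $0<\alpha\le2$, the critical activity is of order $\kappa_1^{2/\alpha}$. This is also the order of the sufficient condition derived in the proof of \cite[Proposition~4.1]{DDG}. (The optimization at the end of that proof yields the exponent $2/\alpha$, not $1/\alpha$ as printed.)

We need some geometric facts. Let $Q\in\sPo$ be locally absolutely continuous with respect to $\Pi^1$. Then almost every $\o$ is in general position, with no three points on a line and no four on a circle. By \eqref{ergodic},
\begin{equation}\label{holes}
\text{the largest empty disc with center in $\L_{3n}$ has radius $o(n)$.}
\end{equation}
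Hence the Delaunay triangles tile the plane, and those meeting $\L_{2n}$ have diameter $o(n)$. Next, let $T$ be a triangle with vertices $x_1,x_2,x_3$ in counterclockwise order, and let $a(x_1,x_2)$ be the point that would make it equilateral in place of $x_3$. A direct computation gives the identity behind Weitzenb\"ock's inequality,
\begin{equation}\label{weitz}
\tfrac12\sum_{\n\text{ side of }T}|\n|^2=2\sqrt3\,|T|+w(T),\qquad w(T)=|x_3-a(x_1,x_2)|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{edges}: upper bounds on $z_c$]
Let $Q\in\sPo$ have finite $\Phi(Q)$ and $S(Q)$. On $A_n^\eps$ we have $H_{\L_n}\le\mu(\L_{(1+\eps)n})$, so that $E(Q)\le\Phi(Q)$.

We claim that $V(Q)\ge2\sqrt3\kappa$. For $0<\kappa'<\kappa$ there is a $c>0$ with $\phi(\ell)\ge\kappa'\ell^2-c$ for all $\ell$. Put $\D=\L_{(1+\eps)n}\setminus\L_n$. For almost every $\z$, consider the sides of those Delaunay triangles of $\z\cup\o_{\L_n^c}$ that meet $\L_n$. By \eqref{weitz}, their squared lengths add up to at least $2\sqrt3\,v_n$. By \eqref{holes}, they lie in $\L_{(1+\eps)n}$ when $n$ is large. By planarity, there are then at most $3(\#\z+N_\D(\o))$ of them. By \eqref{outside}, those not counted in the Hamiltonian have total energy at most $\mu_\o(\D)$. Therefore
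\[
H_{\L_n,\o}(\z)\ge2\sqrt3\,\kappa'v_n-3c\,\#\z-3cN_\D(\o)-\mu_\o(\D).
\]
By the ergodic theorem, the last two terms are at most $C(\o)\eps v_n$ in absolute value for large $n$. As $\eps$ and $\kappa'$ are arbitrary, the claim follows.

Corollary~\ref{criterion} now gives ``$\le$'' in \eqref{zcedge}, and with $Q=Q_1$ it gives (a). Under $Q_a$ all edges have length at most $\sqrt8\,a$, and there are at most three edges per point. So $z_c\le e^{3\phi(\sqrt8a)}/a^2$, which is the upper bound in (c).

For (d), fix $b>0$ and take a uniformly shifted triangular lattice of mesh $a$. Displace its points by independent copies of a vector $X$ with density proportional to $e^{-6\kappa|x|^2}$ on $\{|x|\le b\}$. For large $a$, the Delaunay edges join exactly the lattice neighbors. So the resulting process $Q$ has $\Phi(Q)/i(Q)=3\kappa(a^2+2\,\mathbb{E}|X|^2)$, while $2\sqrt3\kappa/i(Q)=3\kappa a^2$. Also, $S(Q)/i(Q)$ is at least the differential entropy of $X$. Hence $z_c\le\big(\int_{|x|\le b}e^{-6\kappa|x|^2}dx\big)^{-1}$, and we let $b\to\infty$.
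\end{proof}

The remaining assertions are proved in Section~5.2.

\section{Proofs of the theorems}

\subsection{The general theorem}

\begin{proof}[Proof of Proposition~\ref{confine}]
Put $n_j=(1+j\eps/2)n$ for $j=0,1,2$, and $w=\eps n/(2\ell_R)$. If $w\le\delta_R$, let $A_n^\eps$ be the empty event. Otherwise, let it be the event that every cube of the grid $(w/(8\sqrt d))\,\ZZ^d$ which lies in $\L_{n_2}\setminus\L_{n_0}$ contains more than $n_R$ points. These cubes are the dilates by $n$ of finitely many fixed cubes, so (b) follows from \eqref{ergodic}.

Let $\o\in A_n^\eps$ and $j\in\{0,1\}$. We claim that no horizon as in \textbf{(R)} meets both $\L_{n_j}$ and $\L_{n_{j+1}}^c$. Otherwise, on one of the closed balls provided by \textbf{(R)}, the maximum norm takes all values in a subinterval of $[n_j,n_{j+1}]$ of length $w$. This ball has diameter at least $w>\delta_R$, and it contains a point $p$ whose maximum norm is the midpoint of the subinterval. It therefore contains an open ball of radius $w/4$ with $p$ in its closure. The small ball lies in $\L_{n_{j+1}}\setminus\L_{n_j}$ and contains a grid cube, hence more than $n_R$ points. This contradicts \textbf{(R)}.

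Every horizon of a hyperedge $\n\in\HE_\L(\o)$ meets $\L$. So the case $j=0$ gives $\n\subset\L_{n_1}$. The case $j=1$ shows that each hyperedge $\n\subset\L_{n_1}$ of a configuration in $A_n^\eps$ has a horizon in $\L_{n_2}$. Hence two configurations in $A_n^\eps$ that agree on $\L_{n_2}$ have the same hyperedges in $\L_{n_1}$, with the same potentials. Since $A_n^\eps$ is not affected by modifications in $\L$, this proves (a).
\end{proof}

The next proposition shows that a single good boundary condition suffices for existence.

\begin{prop}\label{construct}
If some tempered configuration $\o$ satisfies $p_z(\o)>\psi(\o)$, then $\sG(\ph,z)$ contains a tempered Gibbs measure.
\end{prop}

\begin{proof}
\emph{Step 1: A non-degenerate limit.}
Choose $t<z$ and real numbers $a,b$ with $p_t(\o)<b<a<p_z(\o)$. We let $n$ run through a sequence along which \eqref{tempered} holds, $W_n^z(\o)\ge e^{av_n}$ and $W_n^t(\o)\le e^{bv_n}$. Then $\o$ is admissible for $\L_n$, and we set $G_n=G^z_{\L_n,\o}$. By \eqref{tempered},
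\[
U_n(\z):=H_{\L_n,\o}(\z)-H_{\L_n}(\o)+c\,(v_n+\#\z)\ge0 .
\]
Put $z'=ze^c$ and $K=c+z'-a$. The density of $(G_n)_{\L_n}$ relative to $\Pi^{z'}_{\L_n}$ is $e^{(c+z')v_n-U_n}/W_n^z(\o)\le e^{Kv_n-U_n}$. Thus
\begin{equation}\label{entropybound}
I\big((G_n)_{\L_n}\big|\Pi^{z'}_{\L_n}\big)+\int U_n\,dG_n\le Kv_n ,
\end{equation}
and both terms on the left are nonnegative. Moreover, $\int(t/z)^{N_{\L_n}}dG_n=W_n^t(\o)/W_n^z(\o)\le e^{-(a-b)v_n}$. By Jensen's inequality,
\begin{equation}\label{density}
\int N_{\L_n}\,dG_n\ge\frac{a-b}{\ln(z/t)}\,v_n .
\end{equation}

Let $\hat P_n\in\sP$ be obtained by placing independent samples of $(G_n)_{\L_n}$ in the cubes $\L_n+2nk$, $k\in\ZZ^d$, and applying a uniform shift. By \eqref{entropybound}, $I^{z'}(\hat P_n)\le K$. Along a subsequence, $\hat P_n$ therefore converges to some $\hat P\in\sP$ with $I^{z'}(\hat P)\le K$. By \eqref{density}, $i(\hat P)>0$. So $P=\hat P(\,\cdot\,|\{\emptyset\}^c)$ is well-defined and belongs to $\sPo$, and $S(P)>-\infty$ because $I^{z'}$ is affine and nonnegative. For bounded $\cF_{\L_k}$-measurable $f$ we have
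\begin{equation}\label{average}
\int f\,d\hat P=\lim_n\frac1{v_n}\int_{\L_{n-k}}dx\int f\circ\vartheta_x\,dG_n .
\end{equation}

\emph{Step 2: The DLR equations.}
Let $\L\subset\L_m$ and let $f$ be bounded and local. Put $f_\L(\sigma)=\int f\,dG^z_{\L,\sigma}$ if $\sigma$ is admissible, and $f_\L(\sigma)=0$ otherwise. By Proposition~\ref{confine}(a), the bounded function $1_{A_m}(f-f_\L)$ is local. By consistency and since $A_m\in\cF_{\L^c}$, its integral with respect to $G_n\circ\vartheta_x^{-1}$ vanishes when $\L+x\subset\L_n$. By \eqref{average}, so does its integral with respect to $\hat P$, and hence that with respect to $P$, as $\emptyset\notin A_m$. Letting $m\to\infty$ gives $\int f\,dP=\int f_\L\,dP$. The choice $f=1$ shows that almost every configuration is admissible. So $P\in\sG(\ph,z)$.

\emph{Step 3: Temperedness.}
For $\sigma\in A_m$ let
\[
D_m(\sigma)=\sup_{\z\in\O_{\L_m}}\big[H_{\L_m}(\sigma)+cN_{\L_m}(\sigma)-H_{\L_m,\sigma}(\z)-c\,\#\z\big],
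\]
with $D_m(\sigma)=\infty$ if $H_{\L_m}(\sigma)=\infty$. We prove a maximal inequality, by the covering argument used for superadditive processes \cite{AK}. For $L>0$ and an integer $M$, consider the $\cF_{\L_{2M}}$-measurable event
\[
B=\bigcup_{m\le M}A_m\cap\{D_m>Lv_m\}.
\]
Let $\sigma=\z\cup\o_{\L_n^c}$ with $U_n(\z)<\infty$, and let $X=\{x\in\L_{n-2M}:\vartheta_x\sigma\in B\}$. To each $x\in X$ attach a cube $\L_{2m}+x$ with $m$ as in the definition of $B$. Selecting these cubes greedily in order of decreasing size, we find disjoint cubes $\L_{2m_j}+x_j\subset\L_n$ such that the cubes $\L_{4m_j}+x_j$ cover $X$.

By \eqref{additive}, the energy of $\sigma$ in each $\L_{m_j}+x_j$ is finite, and a suitable modification in this cube lowers $U_n$ by more than $Lv_{m_j}$. By Proposition~\ref{confine}(a), this gain is not affected by the modifications in the other cubes. We can thus perform all of them. Since $U_n$ remains nonnegative, $L\sum_jv_{m_j}\le U_n(\z)$. Hence $|X|\le4^dU_n(\z)/L$.

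Now \eqref{entropybound} and \eqref{average} give $\hat P(B)\le4^dK/L$. Let first $M$ and then $L$ tend to infinity, and recall Proposition~\ref{confine}(b). It follows that $\limsup_mD_m/v_m<\infty$ $P$-almost surely. So $P$ is tempered.
\end{proof}

It remains to relate $p_z$ to the entropy. We repeatedly use the following consequence of Markov's inequality and the Borel--Cantelli lemma, which is applied to likelihood ratios in the same way in \cite{AC}:
\begin{equation}\label{BC}
\text{if $X_n\ge0$ and $\mathbb{E}X_n\le1$, then almost surely $X_n\le n^2$ for all large $n$.}
\end{equation}

\begin{lem}\label{lower}
For each tempered process $Q$ there is a function $J\ge0$ with $\int J\,dQ\le1-S(Q)$ such that, for each $z>0$,
\[
p_z\ge1+\varrho\ln z-J\qquad\text{$Q$-almost surely.}
\]
\end{lem}

\begin{proof}
Fix $\eps$, and let $f_n$ be the density of $Q$ relative to $\Pi^1$ on $\cF_{\L_{(1+\eps)n}}$. It exists because $S(Q)>-\infty$. Define
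\begin{equation}\label{gn}
g_n=e^{v_n}z^{N_{\L_n}}/W_n^z
\end{equation}
on the event $A_n^\eps\cap\{H_{\L_n}<\infty,\ 0<Z^z_{\L_n,\cdot}<\infty\}$, with $W_n^z$ as in \eqref{W}, and $g_n=0$ elsewhere. As a function of $\o_{\L_n}$, $g_n(\o)$ is either zero or the density of the Gibbs distribution relative to $\Pi^1_{\L_n}$. So $\int g_n\,d\Pi^1\le1$. By Proposition~\ref{confine}(a), $g_n$ is $\cF_{\L_{(1+\eps)n}}$-measurable, whence $\int g_n/f_n\,dQ\le1$.

The event $A_n^\eps\cap\{H_{\L_n}<\infty,\ Z^z_{\L_n,\cdot}=0\}$ is local and $\Pi^1$-null, and therefore $Q$-null. Together with temperedness, this shows that \eqref{gn} holds $Q$-almost surely for all large $n$. By \eqref{BC},
\[
p_z\ge1+\varrho\ln z-J_\eps,\qquad\text{where }J_\eps=\liminf_nv_n^{-1}\ln^+f_n .
\]
Since $x\ln^-x\le1$, Fatou's lemma gives $\int J_\eps\,dQ\le(1+\eps)^dI^1(Q)$. Now take $J=\inf_kJ_{1/k}$.
\end{proof}

\begin{lem}\label{blocks}
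Let $P\in\sP$ be locally absolutely continuous with respect to $\Pi^z$, and let $a<I^z(P)$. Then there are $\cF_{\L_s}$-measurable functions $h_s\ge0$ with $\int h_s\,d\Pi^z\le1$ such that $v_s^{-1}\ln h_s$ converges $P$-almost surely, as $s\to\infty$, to an integrable invariant function with mean larger than $a$.
\end{lem}

\begin{proof}
Let $f$ be the density of $P$ relative to $\Pi^z$ on $\cF_{\L_m}$, truncated from above at a finite level. Then $\ln f$ is $P$-integrable. If $m$ and the level are large enough, $\int\ln f\,dP>av_m$. For $s>m$ put
\[
h_s=\exp\Big(\frac1{v_m}\int_{\L_{s-m}}\ln f\circ\vartheta_x\,dx\Big)
\le\frac1{v_m}\int_{\L_m}\ \prod_{x\in(y+2m\ZZ^d)\cap\L_{s-m}}f\circ\vartheta_x\ dy ;
\]
the inequality is Jensen's. Under $\Pi^z$, the factors of each product are independent with mean at most one. The convergence follows from the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
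(a) If $z>z_c$, there is a tempered process $Q$ with
\[
\Psi(Q)<i(Q)\ln z+S(Q)\le\int(1+\varrho\ln z-J)\,dQ .
\]
By Lemma~\ref{lower}, $p_z>\psi$ with positive $Q$-probability, and Proposition~\ref{construct} applies.

(b) Let $P\in\sG(\ph,z)$ be tempered and $a<I^1(P)=1-S(P)$. Take the functions $h_n$ of Lemma~\ref{blocks} for the reference measure $\Pi^1$. By the DLR equation, the conditional density of $\o_{\L_n}$ relative to $\Pi^1_{\L_n}$ is given by \eqref{gn}. Hence
\[
\int_{A_n}h_n\,e^{-v_n}z^{-N_{\L_n}}W_n^z\,dP\le1 .
\]
By \eqref{BC}, $\psi\le p_z\le1+\varrho\ln z-\lim_nv_n^{-1}\ln h_n$ almost surely. Integrating and letting $a\uparrow1-S(P)$, we get $\Psi(P)\le i(P)\ln z+S(P)$. So $z\ge z_c$.

(c) If $z_c<\infty$, a tempered process exists by definition. Conversely, let $Q$ be tempered. Since $\varrho>0$, $J<\infty$ and $\psi<\infty$ almost surely, Lemma~\ref{lower} provides a tempered $\o$ and an integer $z$ with $p_z(\o)>\psi(\o)$. Proposition~\ref{construct} and part (b) then give $z_c\le z$.
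\end{proof}

\subsection{Non-existence for Delaunay edge interactions}

We return to the setting of Section~4.3. We want to compare a typical configuration of a Gibbs measure with one that is almost empty in a large box. Simply removing the points in the box may cost too much energy, because many points near its boundary can acquire long edges. We therefore remove points gradually. Thinning according to a Lipschitz spacing function is known from mesh coarsening \cite{MTT}. The point here is that the endpoints of long edges are retained. Let $\ell(x)$ denote the length of the longest edge of $\o$ at $x$.

\begin{lem}\label{thinning}
Let $\o$ be in general position, with Delaunay triangles that tile the plane. Let $r:\RR^2\to[0,\infty)$ be Lipschitz with constant $1/40$. Suppose that $\o^*\subset\o$ contains every $x\in\o$ with $\ell(x)\ge r(x)$, and that every $x\in\o$ is within distance $r(x)$ of $\o^*$. Then each Delaunay edge $\{x,y\}$ of $\o^*$ that is not an edge of $\o$ satisfies $|x-y|\le40\,r(x)$.
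\end{lem}

\begin{proof}
Suppose that $t=|x-y|>40\,r(x)$. Then $r<3t/40$ on the disc $B$ of radius $2t$ around $x$. Call a closed Delaunay triangle of $\o$ \emph{small} if its diameter is less than $t/6$.

We first show that every triangle $T$ which meets the open segment $(x,y)$ is small. As $\{x,y\}$ is not a side of $T$, the segment crosses a side of $T$. If both endpoints of this side were in $\o^*$, it would be an edge of $\o^*$. This is impossible, since edges of $\o^*$ do not cross. So one endpoint $p$ satisfies $\ell(p)<r(p)$. From $|p-x|\le t+r(p)$ and the Lipschitz property we get $p\in B$. Hence $\operatorname{diam}T\le2\ell(p)<t/6$.

A witness of $\{x,y\}$ contains one of the two open half-discs with diameter $[x,y]$. This half-disc $D$ is free of points of $\o^*$. Let $q_0=(x+y)/2$, and let $q$ be the center of the disc of radius $t/4$ inscribed in $D$. Then $q$ has distance at least $t/4-3t/40>t/6$ from $\o$, so no triangle containing $q$ is small. Moving $q$ slightly, we may assume that the segment $[q_0,q]$ avoids $\o$.

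Follow this segment from $q_0$. It starts in a small triangle. Let $T$ be the first triangle on the way that is not small. It is entered at a point $u\in D$, through a side of length less than $t/6$. One endpoint $p$ of that side also belongs to a side of $T$ of length at least $t/6$. We have $|p-q_0|<t/2$ and $\ell(p)\ge t/6>r(p)$. So $p\in\o^*$, and therefore $p\notin D$. But then the segment $[u,p]\subset T$ meets $(x,y)$, and $T$ is small after all. This contradiction proves the lemma.
\end{proof}

\begin{prop}\label{apriori}
Let $\kappa<\infty$. Every ergodic $P\in\sG(\ph,z)$ belongs to $\sPo$ and satisfies
$\Phi(P)+I^z(P)\le z+2\sqrt3\,\kappa$.
\end{prop}

\begin{proof}
Since $\phi$ is finite, $\delta_\emptyset$ is not a Gibbs measure, so $P\in\sPo$. By the DLR equations, $P$ is locally absolutely continuous. Fix $0<\eps<1/400$ and put
\[
R=\eps n,\qquad\L'=\L_{n-100R},\qquad\D=\L_n\setminus\L',\qquad
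r(x)=\min\big\{R,\ \operatorname{dist}(x,\L_n^c)/40\big\}.
\]
Below, $\o$ is $P$-typical, $n$ is large depending on $\o$ and $\eps$, and $C$ denotes constants that depend only on $\phi$, $z$ and $i(P)$.

\emph{Step 1: Thinning.}
Let $\o_1=\{x\in\o:\ell(x)\ge r(x)\}$; this set contains $\o_{\L_n^c}$. Let $\o_2$ be a maximal subset of $\o_{\L_n}$ whose distinct points satisfy $|x-y|\ge\min\{r(x),r(y)\}$. Lemma~\ref{thinning} applies to $\o^*=\o_1\cup\o_2$. By \eqref{holes}, $\o_1$ has no point in $\L_{n-40R}$, so $\o^*$ is $R$-separated there. For the same reason, each point of $\L_{2n}$ is within $2R$ of $\o^*$.

Consider the sites of a triangular lattice of mesh $R$ in $\L_{n-100R-1}$. There are at most $2v_n/(\sqrt3R^2)=O(\eps^{-2})$ of them. Let $\mathcal Y$ be the set of configurations consisting of exactly one point within distance $1$ of each site. For $Y\in\mathcal Y$ disjoint from $\o$, put $\o'=(\o^*\setminus\L')\cup Y$. We claim that
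\begin{equation}\label{surgery}
H_{\L_n}(\o)-H_{\L_n}(\o')\ge\mu_\o(\L')-C\mu_\o(\D)-(2\sqrt3\,\kappa+C\eps)\,v_n .
\end{equation}
The left side is the energy of the destroyed edges minus that of the created edges. All edges of $\o$ with an endpoint in $\L'$ are destroyed, which accounts for $\mu_\o(\L')$. The created edges are of two kinds.

The first kind are those which are edges of $\o^*$. By Lemma~\ref{thinning}, $r$ is positive at both endpoints, so these lie in $\o^*_\D$. A finite planar graph has an orientation with out-degrees at most $5$. So the lemma bounds the total energy of these edges by $5\sum_{x\in\o^*_\D}\phi(40\,r(x))$. For $x\in\o_1$, \eqref{doubling} gives $\phi(40\,r(x))\le C(1+\mu_\o(\{x\}))$. For $x\in\o_2$ we use $\phi(40\,r(x))\le C(1+r(x)^2)$. The discs of radius $r(x)/3$ around the points of $\o_2\cap\D$ are disjoint and lie in $\L_n\setminus\L_{n-101R}$, so that $\sum r(x)^2\le C\eps v_n$. Also $N_\D(\o)\le C\eps v_n$. The edges of the first kind thus cost at most $C\mu_\o(\D)+C\eps v_n$.

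An edge of the second kind is not an edge of $\o^*$, so its witness meets $\L'$. Each point of $\L_{2n}$ is within $4R$ of $\o'$, and hence the witness has radius at most $4R$. If it lies in $\L_{n-110R}$, the edge joins two lattice neighbors in $Y$. Such edges cost at most $3\,\#Y\,\phi(R+2)\le(2\sqrt3\kappa+o(1))v_n$. Otherwise, the endpoints lie in $\L_{n-92R}\setminus\L_{n-118R}$. This set contains at most $Cn/R$ points of $\o'$, so these edges cost at most $C(n/R)\,\phi(8R)\le C\eps v_n$. This proves \eqref{surgery}.

\emph{Step 2: Use of the DLR equation.}
For each $n$ let $h\ge0$ be $\cF_{\L'}$-measurable with $\int h\,d\Pi^z\le1$, and set
\[
X_n(\o)=h(\o)\,e^{-z|\D|}\sum_{\xi\subset\o_\D}\int e^{H_{\L_n}(\o)-H_{\L_n,\o}(\xi\cup Y)}\,\Pi^z_{\L'}(dY).
\]
For every $F\ge0$ we have $\int\sum_{\xi\subset\sigma}F(\xi)\,\Pi^z_\D(d\sigma)=e^{z|\D|}\int F\,d\Pi_\D^z$. So the DLR equation in $\L_n$ gives $\int X_n\,dP\le1$. To bound $X_n$ from below, keep only $\xi=\o^*_\D$ and $Y\in\mathcal Y$. As the number of lattice sites is bounded in $n$, $\ln\Pi^z_{\L'}(\mathcal Y)\ge-zv_n-O(1)$. By \eqref{BC} and \eqref{surgery}, almost surely for all large $n$,
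\begin{equation}\label{cacc}
\ln h+\mu(\L')\le C\mu(\D)+(z+2\sqrt3\,\kappa+C\eps)\,v_n .
\end{equation}

\emph{Step 3: The energy density is finite.}
We use Widman's hole-filling device \cite{Wid}. Take $h=1$ and add $C\mu(\L')$ to both sides of \eqref{cacc}. With $\theta=C/(1+C)$ and $b=1+200\eps$, we find a constant $C'$ such that
\[
\mu(\L_s)\le\theta\,\mu(\L_{bs})+C's^2\qquad\text{for all large real }s.
\]
Since $\theta<1$ does not depend on $\eps$, we can arrange that $\theta b^4<1$. We also know that $\mu(\L_s)=O(s^4)$, because the edges at points of $\L_s$ have length $o(s)$ and their number is $O(s^2)$. Iteration therefore gives $\mu(\L_s)\le C's^2/(1-\theta b^2)$. By the ergodic theorem, $\Phi(P)<\infty$.

\emph{Step 4: Conclusion.}
Let $a<I^z(P)$, and take for $h$ the function $h_{n-100R}$ of Lemma~\ref{blocks}. Divide \eqref{cacc} by $v_n$, let $n\to\infty$, and then $\eps\to0$. By Step~3, the term $\mu(\D)/v_n$ disappears in the limit. We obtain $a+\Phi(P)\le z+2\sqrt3\kappa$.
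\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}, concluded]
Let $\ln z_*$ be the right side of \eqref{zcedge}. We know that $z_c\le z_*$. If $\sG(\ph,z)$ is non-empty, it contains an ergodic measure, since the ergodic components of a stationary Gibbs measure are Gibbs measures. (Invariant events agree almost surely with tail events; see \cite[Chapter~14]{Geo}.) Proposition~\ref{apriori} then shows that $z\ge z_*$. By Theorem~\ref{main}, this applies to every $z>z_c$. Hence $z_c=z_*$, and (b) is proved. The lower bounds in (d) and (c) follow from \eqref{zcedge} and Lemmas~\ref{gauss} and~\ref{loglemma} of the appendix.
\end{proof}

\appendix
\section{Appendix: Two entropy inequalities}

Let $d=2$ and let $Q\in\sPo$ have finite $S(Q)$ and $\Phi(Q)$. If $q_n$ are subprobability densities relative to $\lambda_{\L_n}$, the nonnegativity of relative entropy gives
\begin{equation}\label{gibbsineq}
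S(Q)\le\liminf_n\frac1{v_n}\int-\ln q_n(\o_{\L_n})\,Q(d\o).
\end{equation}
We will obtain $q_n$ as the density of the output of a random construction.

Write $\z=\o_{\L_n}$ and $N=\#\z$. Let $\partial\z$ be the set of points of $\z$ with a Delaunay neighbor outside $\L_n$. For any $L$, such a point is within distance $L$ of the boundary or has $\ell(x)>L$. Therefore $\int\#\partial\z\,dQ=o(v_n)$. A point of $\z\setminus\partial\z$ is surrounded by the same triangles in $\z$ as in $\o$. In particular, $\partial\z$ contains the vertices of the convex hull of $\z$.

\begin{lem}\label{gauss}
If $\phi(\ell)=\kappa\ell^2$ with $\kappa>0$, then $S(Q)\le\Phi(Q)-2\sqrt3\,\kappa+i(Q)\ln(4\pi/\kappa)$.
\end{lem}

\begin{proof}
Starting from the knowledge of $\partial\z$, we explore the Delaunay triangles of $\z$ one at a time. Among the sides of the convex hull and of the triangles found so far, take the lexicographically first oriented side $(x_1,x_2)$ with an unexplored part of the hull immediately to its left. Reveal the third vertex $x_3$ of the triangle on that side. It is the point of $\z$ on the left from which $[x_1,x_2]$ is seen under the largest angle. So, once we are told that $x_3$ is one of the known points, we can determine it. There are at most $2N$ steps.

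Now imitate this procedure at random. Start from a sample of $\Pi^\eps_{\L_n}$. At each step, toss a fair coin to decide whether $x_3$ is known or new. Draw a new point with density $(\kappa/\pi)\,e^{-\kappa|x-a(x_1,x_2)|^2}$. Discard all runs that do not end with the Delaunay triangulation of a subset of $\L_n$. The resulting set of points has a subprobability density $q_n$.

The triangles that reveal the points of $\z\setminus\partial\z$ are distinct triangles of $\o$. Hence, for almost every $\o$,
\[
q_n(\z)\ge e^{-\eps v_n}\,\eps^{\#\partial\z}\,4^{-N}\,(\kappa/\pi)^{N-\#\partial\z}\exp\Big(-\kappa\sum_{T\subset\L_n}w(T)\Big),
\]
where $T$ runs through the triangles of $\o$. By \eqref{weitz} and stationarity, the mean of $\kappa\sum_Tw(T)$ per unit area is $\Phi(Q)-2\sqrt3\kappa$. Apply \eqref{gibbsineq} and let $\eps\to0$.
\end{proof}

\begin{lem}\label{loglemma}
If $z_\phi>0$, then $S(Q)\le\Phi(Q)+i(Q)\ln(121\pi e/z_\phi)$.
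\end{lem}

\begin{proof}
Multiplying all lengths by $\sqrt{z_\phi}$ adds $\ln z_\phi$ to $S(Q)/i(Q)$. So we may assume that $z_\phi=1$. Then $\phi\ge\frac23\ln^+$.

Let $\mathcal D$ be the Delaunay graph of $\z$. It has at least $3N-3-\#\partial\z$ edges, and at most $3\#\partial\z$ of them are not edges of $\o$. Let $\mathcal T$ be a Euclidean minimal spanning tree of $\z$. Recall that $\mathcal T\subset\mathcal D$ and that $\mathcal T$ has degrees at most $6$. For $t>0$, call an edge \emph{long} if its length exceeds $t$, and \emph{short} otherwise. Let $b(t)$ be the number of points incident to both a short and a long edge of $\mathcal D$. We claim that
\begin{equation}\label{euler}
\#\{\text{long edges of }\mathcal D\}\ge3\,\#\{\text{long edges of }\mathcal T\}+b(t)/4-\#\partial\z .
\end{equation}
Consider a component of the graph of short edges, with $\nu\ge2$ vertices and $\nu'$ edges, as a plane graph of its own. Let $\deg F$ be the length of the boundary walk of a face $F$. Euler's formula gives
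\[
3\nu-3-\nu'=\deg F_{\text{outer}}+\sum_{F\text{ bounded}}(\deg F-3).
\]
A long edge at a vertex of the component runs inside a face adjacent to that vertex. This face is not a bounded triangle, since such a triangle has diameter at most $t$. As $k-3\ge k/4$ for $k\ge4$, the right side is at least a quarter of the number of vertices of the component that are counted in $b(t)$. For an isolated vertex, $3\nu-3-\nu'=0$. The number of components is one more than the number of long edges of $\mathcal T$. Summing over the components gives \eqref{euler}.

Fix $L>1$ and put $u(\n)=\ln^+\min\{|\n|,L\}$. Let $\operatorname{osc}(x)$ be the difference between the largest and the smallest value of $u$ on the edges of $\mathcal D$ at $x$. Integrate \eqref{euler} over $[1,L]$ with respect to $\frac23\,dt/t$. Since $\frac23\sum_{\n\in\mathcal D}u(\n)\le\mu(\L_n)+2\,\#\partial\z\ln L$, we obtain
\begin{equation}\label{tree}
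2\sum_{\n\in\mathcal T}u(\n)+\frac16\sum_{x\in\z}\operatorname{osc}(x)\le\mu(\L_n)+3\,\#\partial\z\,\ln L .
\end{equation}

Remove from $\mathcal T$ the edges longer than $L$. The remaining $k$ trees are more than $L$ apart, so $k\le C(1+v_n/L^2)$. Choose a root in each of them. Give each root the label $u_x=0$, and any other point the label $u_x=u(\{x,x'\})$, where $x'$ is its parent. By the degree bound,
\begin{equation}\label{labels}
\sum_{x\text{ not a root}}|u_x-u_{x'}|\le5\sum_{x\in\z}\operatorname{osc}(x)+6k\ln L .
\end{equation}

Now generate a random forest. The roots are a sample of $\Pi^\eps_{\L_n}$ and have label $0$. The displacements $y$ of the children of a point with label $u$ form a Poisson process with intensity
\[
\gamma_u(y)=\frac1{121\pi}\exp\Big(-2\ln^+|y|-\frac1{30}\big|\ln^+|y|-u\big|\Big),
\]
and such a child receives the label $\ln^+|y|$. In polar coordinates, $\int\gamma_u\le(\pi+120\pi)/(121\pi)=1$. Let $q_n$ be the density of the set of all generated points, on the event that this set is finite and contained in $\L_n$. The forest chosen above is one way of generating $\z$. So, for almost every $\o$,
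\[
q_n(\z)\ge e^{-\eps v_n}\,\eps^k\,e^{-N}\prod_{x\text{ not a root}}\gamma_{u_{x'}}(x-x').
\]
With \eqref{tree} and \eqref{labels} this yields
\[
-\ln q_n(\z)\le\eps v_n+k\ln(L/\eps)+N\ln(121\pi e)+\mu(\L_n)+3\,\#\partial\z\,\ln L .
\]
Apply \eqref{gibbsineq}, let $L\to\infty$, and then $\eps\to0$.
\end{proof}

\end{document}
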